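\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rad}{\mathcal{R}}

\begin{document}

\title{Talagrand's inequality with the exact design variance:\\ conditional Poisson sampling on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper establishes Talagrand's concentration inequality for the largest error of the Horvitz--Thompson estimator over an arbitrary class of variables. The inequality is centered at the true mean and covers both tails. Its leading term involves the exact design variance, with the optimal Gaussian constant, and nothing is assumed about the size of the inclusion probabilities or the sampling fraction. It holds for every scheme obtained by conditioning Poisson sampling on the conservation equations of a network. This family contains rejective, stratified, Rao--Sampford, pivotal and elimination sampling. Two independent samples from such a scheme differ by disjoint exchanges of units whose directions are independent fair signs, and a doubling argument turns this fact into a sharp exponential bound. The same representation gives a symmetrization inequality, a Sen--Yates--Grundy bound for nonlinear statistics, and the convex distance inequality with an absolute constant.

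\noindent\textbf{AMS subject classification:} 60E15, 62D05.\\
\textbf{Keywords and phrases:} Talagrand's inequality; Horvitz--Thompson process; conditional Poisson sampling; pivotal sampling; symmetrization; convex distance.
\end{abstract}

\section{Introduction}

For independent observations, Bernstein's inequality has a uniform counterpart. Talagrand \cite{Tal96} showed that the supremum of an empirical process deviates from its mean about as little as a single sum does, and Bousquet \cite{Bou} and Klein and Rio \cite{KR} obtained the right constant in front of the variance. This result underlies much of the nonasymptotic theory of model selection and statistical learning.

Much less is known for a sample of fixed size drawn with unequal probabilities. For one variable and rejective sampling, Bertail and Cl\'emen\c{c}on \cite{BC} proved a Bernstein inequality with H\'ajek's asymptotic variance \cite{Haj}, which can be far smaller than the variance under Poisson sampling. Simultaneous confidence bands and risk minimization from survey data \cite{CBP} require such a bound over a whole class of variables. Inequalities for suprema are available for equal probabilities \cite{TBK,Pol}. For negatively dependent schemes there are bounds of bounded-difference type and matrix inequalities \cite{PP,CG,AP,Erc}. The superpopulation approach of \cite{HW} compares the weighted process with an i.i.d.\ one, and needs an additional hypothesis on the design \cite{Pop}. The closest result is that of Adamczak and Polaczyk \cite{AP}, who proved the convex distance inequality for rejective sampling. The variance factor it gives for a supremum ignores the effect of the fixed size, and for nearly equal weights it is too large by a factor of order at least $N/n$. One obstacle has been the lack of a symmetrization argument for conditional Poisson schemes, as noted in \cite{Pas}.

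The purpose of this article is to prove the uniform inequality with the exact variance, for rejective sampling and for a much larger family of schemes. Let $Z$ be the largest estimation error over a class of variables, $\sigma^2$ the largest design variance, and $b$ a bound on the expanded values $x_i/\pi_i$. For rejective and Rao--Sampford sampling we show that, for $0<\delta\le1$ and $t\ge1$, with probability at least $1-2e^{-t}$,
\[
|Z-\E Z|\le(1+\delta)\,\sigma\sqrt{2t}+\frac{C}{\delta}\Big(\sqrt{t\,b\,\E Z}+bt\Big),
\]
where $C$ is universal. For every scheme defined by a network, the same holds with $\E Z$ on the right replaced by a Rademacher average. No comparison with rejective sampling is involved. In particular the result covers pivotal sampling, whose variance can be of smaller order than H\'ajek's.

The proof compares two independent samples. Given suitable information on their union, each is obtained by choosing one unit at random in each of a number of disjoint pairs. This combinatorial device is not new. It is a directed form of the windability property of McQuillan \cite{McQ}, and it is related to the pairings used to count Eulerian orientations \cite{MW} and to prove correlation inequalities \cite{vdBJ,vdBG}. The contribution here is to recognize it in the classical survey designs and to derive concentration from it. Two further steps are needed. The sum of squared differences over the pairs must be compared with the design variance uniformly over the class. The factor two in the variance, which symmetrization loses, must then be recovered.

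The article is organized as follows. Section \ref{sec:back} fixes notation and introduces network schemes. The pairing and its first consequences are given in section \ref{sec:prelim}. The main results are stated and proved in section \ref{sec:main}. Section \ref{sec:ext} treats further schemes and the limits of the method, and section \ref{sec:concl} concludes. The proofs of the technical statements are collected in the Appendix.

\section{Background and Preliminaries}\label{sec:back}

Throughout, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean scalar product and norm, $(e_i)$ is the canonical basis, and $\#E$ is the cardinality of $E$. The letter $C$ denotes a universal constant whose value may change from line to line.

\subsection{Sampling schemes and the Horvitz--Thompson process}

Let $S$ be a random subset of fixed size $n$ of the population $\mathcal I_N=\{1,\dots,N\}$, with indicator vector $\epsilon\in\{0,1\}^N$. Its inclusion probabilities are $\pi_i=\Prob\{i\in S\}>0$ and $\pi_{i,j}=\Prob\{i,j\in S\}$. The Horvitz--Thompson estimator of the total of a fixed vector $x\in\mathbb R^N$ is $\sum_{i\in S}x_i/\pi_i$. In terms of the expanded values $y_i=x_i/\pi_i$, its error is $\langle y,\epsilon-\pi\rangle$ and its variance is given by the Sen--Yates--Grundy formula
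\begin{equation}\label{eq:syg}
\sigma^2(y)=\sum_{i<j}(\pi_i\pi_j-\pi_{i,j})(y_i-y_j)^2 .
\end{equation}
A class of variables is described by the nonempty compact set $\Y\subset\mathbb R^N$ of its expanded vectors. We put
\[
Z=\sup_{y\in\Y}|\langle y,\epsilon-\pi\rangle|,\qquad
\sigma^2=\sup_{y\in\Y}\sigma^2(y),\qquad
b=\sup_{y\in\Y}\max_i|y_i|,
\]
and assume $b>0$. A prime always refers to an independent copy $S'$ of $S$, and $D=S\triangle S'$. With independent fair signs $\varsigma_i$, independent of the samples, the Rademacher average of the class is
\begin{equation}\label{eq:rad}
\Rad=\E\sup_{y\in\Y}\Big|\sum_{i\in D}\varsigma_iy_i\Big|.
\end{equation}
Splitting $D$ into $S\setminus S'$ and $S'\setminus S$ shows that $\Rad$ is at most twice the usual average $\E\sup_y|\sum_{i\in S}\varsigma_iy_i|$.

\subsection{Conditional Poisson sampling on networks}\label{sec:net}

Rejective sampling is Poisson sampling conditioned on one equation. We allow auxiliary variables and several equations.

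\begin{definition}\label{def:net}
A \emph{network} consists of finitely many nodes $\nu$, each with an integer supply $n_\nu$, and finitely many arcs. Each unit $i\in\mathcal I_N$ is an arc that leaves a node and has no head. Every other arc leads from one node to a different node. Let $(\xi_e)$ be independent Bernoulli variables indexed by the arcs, with parameters $p_e\in[0,1]$, and condition them on the event
\begin{equation}\label{eq:flow}
\sum_{e\text{ leaving }\nu}\xi_e-\sum_{e\text{ entering }\nu}\xi_e=n_\nu\qquad\text{for every node }\nu,
\end{equation}
assumed to have positive probability. The law of $S=\{i\in\mathcal I_N:\xi_i=1\}$ is called a \emph{network scheme}.
\end{definition}

Summing \eqref{eq:flow} shows that the sample size is $n=\sum_\nu n_\nu$. Here are the main examples.

\medskip\noindent\textbf{Rejective and stratified sampling.} A single node gives rejective sampling \cite{Haj}, and hence simple random sampling without replacement. One node per stratum gives their stratified versions.

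\medskip\noindent\textbf{Rao--Sampford sampling.} Make $n$ independent draws from distributions $q_1,\dots,q_n$ on $\mathcal I_N$, and start again until the results are distinct. To represent this, take a node of supply $1$ for each draw and a node of supply $0$ for each unit. Join draw $k$ to the node of unit $i$ by an arc with odds $p_e/(1-p_e)=q_k(i)$. Let the arc $i$ leave the node of unit $i$, with $p_i=1/2$. The solutions of \eqref{eq:flow} are the sequences of distinct units $(i_1,\dots,i_n)$, with weights proportional to $\prod_kq_k(i_k)$. Rao--Sampford sampling \cite{Sam} is the case $q_1(i)\propto\pi_i$ and $q_k(i)\propto\pi_i/(1-\pi_i)$ for $k\ge2$, where all $\pi_i<1$.

\medskip\noindent\textbf{Pivotal sampling.} In the pivotal method \cite{DT} with a fixed order of duels, the units are the leaves of a binary tree. An inner vertex $\nu$ receives one candidate from each of its children $l$ and $l'$. An independent coin, with probabilities $\alpha_l$ and $\alpha_{l'}=1-\alpha_l$, decides which of them moves up. The other is rejected if $n_\nu=0$ and selected if $n_\nu=1$, and the last survivor is selected. The numbers $\alpha_l$ and $n_\nu$ are deterministic functions of $\pi$ and of the tree.

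Let $\xi_\nu$ indicate that the candidate leaving $\nu$ is eventually selected. Then $\xi_l+\xi_{l'}-\xi_\nu=n_\nu$, and $\xi_\nu$ depends only on the coins above $\nu$. Given those coins, a pair $(\xi_l,\xi_{l'})$ satisfying this equation has probability $\alpha_l^{\xi_l}\alpha_{l'}^{\xi_{l'}}$ if $n_\nu=0$, and $\alpha_l^{1-\xi_l}\alpha_{l'}^{1-\xi_{l'}}$ if $n_\nu=1$. So the law of $\xi$ is a product of one factor per edge, restricted by the equations. This is a network scheme on the tree directed away from the root, with the supply of the root increased by one.

\section{Preliminary Results}\label{sec:prelim}

We first isolate the only property of network schemes that is used later, and then draw the consequences that follow from it directly.

\subsection{Pairing two independent samples}

\begin{definition}\label{def:pair}
A scheme is \emph{paired} if, on an extension of the probability space of $(\epsilon,\epsilon')$, there are a $\sigma$-field $\G$ and a random partition $\mathcal M$ of $D$ into pairs $\{i_k,j_k\}$, $i_k<j_k$, $1\le k\le m$, such that $\epsilon+\epsilon'$ and the list of pairs are $\G$-measurable and
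\begin{equation}\label{eq:pair}
\epsilon-\epsilon'=\sum_{k=1}^m\rho_k(e_{i_k}-e_{j_k}),
\end{equation}
where $\rho_1,\dots,\rho_m$ are independent fair signs conditionally on $\G$.
\end{definition}

Given $\G$, the vector $\epsilon$ is an affine function of $\rho$, and $\epsilon'$ is the value of the same function at $-\rho$.

\begin{theorem}\label{thm:pair}
Every network scheme is paired. For every paired scheme and all $i\ne j$,
\begin{equation}\label{eq:prob}
\Prob\{\{i,j\}\in\mathcal M\}=2(\pi_i\pi_j-\pi_{i,j}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\xi,\xi'$ be independent copies of the conditioned variables. Call an arc discordant if $\xi_e\neq\xi'_e$. Give it its own direction if $\xi_e=1$, and the reverse direction otherwise. By \eqref{eq:flow}, the same number $m_\nu$ of discordant arcs point into and out of each node $\nu$. Independently at each node, match the incoming arcs with the outgoing ones by one of the $m_\nu!$ bijections, chosen uniformly. Let $\G$ be generated by $\xi+\xi'$ and these matchings, recorded without directions.

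Following the matchings splits the discordant arcs into closed trails and open trails. An open trail can only end at an arc without a head, so it joins two units. These pairs of units form $\mathcal M$.

Fix an atom of $\G$. The values of $(\xi,\xi')$ compatible with it are obtained by directing each trail in one of its two senses. Every such choice satisfies \eqref{eq:flow}, because the left side of \eqref{eq:flow} equals $0$ for $\xi-\xi'$ and $2n_\nu$ for $\xi+\xi'$. The joint probability of the choice and the matchings is a constant times
\[
\prod_ep_e^{\xi_e+\xi'_e}(1-p_e)^{2-\xi_e-\xi'_e}\prod_\nu\frac1{m_\nu!},
\]
which does not depend on the choice. The directions of the trails are therefore independent and uniform given $\G$. A directed open trail enters the network through a unit of $S'\setminus S$ and leaves it through a unit of $S\setminus S'$. This gives \eqref{eq:pair}.

Finally, by \eqref{eq:pair}, $\E[(\epsilon_i-\epsilon_i')(\epsilon_j-\epsilon_j')\mid\G]$ equals $-1$ if $\{i,j\}\in\mathcal M$ and $0$ otherwise. Taking expectations gives \eqref{eq:prob}.
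\end{proof}

\subsection{Symmetrization, variance and convex distance}

For a nonempty $A\subset\{0,1\}^N$, Talagrand's convex distance is
\[
d_T(\epsilon,A)=\sup_{\alpha\in\mathbb R_+^N,\ |\alpha|\le1}\ \min_{a\in A}\ \sum_{i:\,\epsilon_i\ne a_i}\alpha_i .
\]

\begin{theorem}\label{thm:first}
For a paired scheme, the following assertions hold.
\begin{itemize}
\item[(i)] $\E Z\le\E\sup_{y\in\Y}|\sum_k\rho_k(y_{i_k}-y_{j_k})|\le2\,\E Z$.
\item[(ii)] Suppose that a statistic $F$ changes by at most $d_{ij}$ whenever two possible samples differ by an exchange of $i$ and $j$. Then
\[
\Var F(\epsilon)\le\sum_{i<j}(\pi_i\pi_j-\pi_{i,j})\,d_{ij}^2 .
\]
\item[(iii)] For every nonempty $A$, $\ \Prob\{\epsilon\in A\}\;\E\exp\big(d_T(\epsilon,A)^2/16\big)\le1$.
\end{itemize}
\end{theorem}

By \eqref{eq:syg}, assertion (ii) is an equality for linear statistics, with $d_{ij}=|y_i-y_j|$. Assertion (iii) was proved in \cite{AP} for rejective sampling, with $84$ in place of $16$.

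\begin{proof}
The middle term in (i) is $\E\sup_y|\langle y,\epsilon-\epsilon'\rangle|$, so Jensen's inequality and the triangle inequality apply.

For (ii), write $F(\epsilon)=f(\rho)$ given $\G$. The Efron--Stein inequality for the signs gives
\[
\E[(f(\rho)-f(-\rho))^2\mid\G]\le4\Var(f(\rho)\mid\G)\le\sum_kd_{i_kj_k}^2 .
\]
The left side has expectation $2\Var F(\epsilon)$, and \eqref{eq:prob} gives the claim.

For (iii), let $B$ be the $\G$-measurable set of sign vectors for which $\epsilon\in A$. Then $\epsilon'\in A$ if and only if $-\rho\in B$. Suppose that $B\neq\emptyset$. Giving the $k$-th sign the weight $\alpha_{i_k}+\alpha_{j_k}$ shows that $d_T(\epsilon,A)^2\le2\,d_T(\rho,B)^2$. By the Cauchy--Schwarz inequality,
\[
\E\big[\mathbb I\{\epsilon'\in A\}\,e^{d_T(\epsilon,A)^2/16}\mid\G\big]^2
\le\Prob\{\rho\in B\mid\G\}\;\E\big[e^{d_T(\rho,B)^2/4}\mid\G\big].
\]
The right side is at most $1$ by Talagrand's inequality for product measures \cite[Theorem 4.1.1]{Tal95}. If $B=\emptyset$, the left side vanishes. It remains to take expectations and use the independence of $\epsilon$ and $\epsilon'$.
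\end{proof}

Assertion (iii) makes $Z$ sub-Gaussian with a variance factor of order $\sup_y|y|^2$. On the other hand, \eqref{eq:syg} and \eqref{eq:prob} give $\sigma^2(y)\le2\sum_i\pi_i(1-\pi_i)y_i^2$, and $\sigma^2(y)$ is often much smaller still. The next section closes this gap.

\section{Main Results -- Talagrand's Inequality with the Exact Variance}\label{sec:main}

The size of the class enters the second-order terms through
\begin{equation}\label{eq:kappa}
\kappa=\inf\Big\{b^2\log\#\Y_0+\E\sup_{y\in\Y}\sum_{i\in D}(y_i-\tilde y_i)^2\Big\}.
\end{equation}
The infimum runs over the finite sets $\Y_0\subset\Y$ and the maps $y\mapsto\tilde y$ from $\Y$ to $\Y_0$.

\begin{theorem}\label{thm:main}
Consider a paired scheme, for instance a network scheme. For $0<\delta\le1$, set
\[
v_\delta=(1+\delta)\big(\sigma^2+4b\,\E Z\big)+\frac{400}{\delta}\,\kappa .
\]
Then, for all real $\lambda$ with $|\lambda|\le\delta/(300b)$,
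\begin{equation}\label{eq:mgf}
\log\E e^{\lambda(Z-\E Z)}\le\frac{\lambda^2v_\delta}{2}.
\end{equation}
Consequently, for all $t>0$,
\begin{equation}\label{eq:tail}
\Prob\Big\{Z-\E Z>\sqrt{2v_\delta t}+\frac{300\,bt}{\delta}\Big\}\le e^{-t},
\end{equation}
and the same bound holds for $\E Z-Z$.
\end{theorem}

The numerical constants have not been optimized. The quantity $\kappa$ is always controlled by the Rademacher average \eqref{eq:rad}.

\begin{proposition}\label{prop:kappa}
For a paired scheme, $\E Z\le2\Rad$ and $\kappa\le Cb\Rad$. In particular,
\[
v_\delta\le(1+\delta)\sigma^2+\frac{C}{\delta}\,b\Rad .
\]
\end{proposition}

For the two standard high-entropy schemes, $\Rad$ can in turn be eliminated. The inequality then has the same form as for independent observations.

\begin{corollary}\label{cor:rej}
Under rejective or Rao--Sampford sampling, for all $0<\delta\le1$ and $t\ge1$,
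\[
\Prob\Big\{Z-\E Z>(1+\delta)\,\sigma\sqrt{2t}+\frac C\delta\Big(\sqrt{t\,b\,\E Z}+bt\Big)\Big\}\le e^{-t},
\]
and the same bound holds for $\E Z-Z$.
\end{corollary}

Both statements are proved in the Appendix.

\begin{remark}{\sc (Sharpness)}
In the usual regime, $\sigma$ is of order $b\sqrt n$ and $\Rad=O(b\sqrt n)$. Taking $\delta=n^{-1/4}$, the deviation in \eqref{eq:tail} is then $(1+o(1))\,\sigma\sqrt{2t}$, uniformly for $t=o(\sqrt n)$. The constant $\sqrt2$ cannot be lowered, as the central limit theorem shows for a single variable under simple random sampling.
\end{remark}

\begin{remark}{\sc (Small classes)}
If $\Y$ is covered by $\mathcal N$ Euclidean balls of radius $b$ centered in $\Y$, then $\kappa\le b^2(1+\log\mathcal N)$ by definition. For estimating a distribution function, $\Y$ has at most $N+1$ elements, and $\kappa\le b^2\log(N+1)$. This matters for ordered pivotal sampling, where $\sigma$ and $\E Z$ can be of smaller order than $b\sqrt n$.
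\end{remark}

The proof of Theorem \ref{thm:main} uses two lemmas, also proved in the Appendix. The first concerns independent signs. Its second part is a version of the inequalities of \cite{Bou,KR} that allows arbitrary offsets $c$.

\begin{lemma}\label{lem:cube}
Let $\rho$ be uniform on $\{-1,1\}^m$, let $\mathcal K\subset\mathbb R\times\mathbb R^m$ be nonempty and compact, and put
\[
F(\rho)=\max_{(c,a)\in\mathcal K}\big(c+\langle a,\rho\rangle\big),\qquad
L^2=\max_{(c,a)\in\mathcal K}|a|^2,\qquad
r=\E\max_{(c,a)\in\mathcal K}\langle a,\rho\rangle .
\]
\begin{itemize}
\item[(i)] For all real $\lambda$, $\ \log\E e^{\lambda(F-\E F)}\le2\lambda^2L^2$.
\item[(ii)] If $|a_k|\le1$ for all $k$ and all $(c,a)\in\mathcal K$, then for $|\lambda|<1/3$,
\[
\log\E e^{\lambda(F-\E F)}\le\frac{\lambda^2}{2}\cdot\frac{(1+4|\lambda|)L^2+2r}{1-3|\lambda|}.
\]
\end{itemize}
\end{lemma}

The second lemma concerns the $\G$-measurable variables
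\[
V(y)=\sum_{k=1}^m(y_{i_k}-y_{j_k})^2,\qquad V=\sup_{y\in\Y}V(y).
\]
By \eqref{eq:syg} and \eqref{eq:prob}, $\E V(y)=2\sigma^2(y)$. The lemma shows that taking the supremum costs only a multiple of $\kappa$.

\begin{lemma}\label{lem:V}
Consider a paired scheme and assume $b=1$. For $0<\eta\le1/10$ and $0\le u\le\eta/400$,
\[
\log\E e^{uV}\le u\,\bar v,\qquad\text{where}\quad\bar v=2(1+23\eta)\sigma^2+\frac{24}{\eta}\,\kappa .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity, assume $b=1$. Let $\eta=\delta/30$, $\lambda_0=\eta/10$ and $|\lambda|\le\lambda_0$. Write
\[
\Psi(\lambda)=\log\E e^{\lambda(Z-\E Z)},\qquad
\bar Z=\E[Z\mid\G]=\E\big[(Z+Z')/2\mid\G\big].
\]

\emph{Step 1: conditioning on the pairs.} By \eqref{eq:pair},
\[
Z=\max_{y\in\Y\cup(-\Y)}\Big\{\Big\langle y,\frac{\epsilon+\epsilon'}2-\pi\Big\rangle+\sum_k\rho_k\,\frac{y_{i_k}-y_{j_k}}2\Big\}.
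\]
Given $\G$, Lemma \ref{lem:cube}(ii) applies with $L^2=V/4$ and
\[
r=\tfrac12\,\E\Big[\sup_{y\in\Y}|\langle y,\epsilon-\epsilon'\rangle|\ \Big|\ \G\Big]\le\bar Z .
\]
Since $(1+4\lambda_0)/(1-3\lambda_0)\le1+\eta$, we obtain
\begin{equation}\label{eq:cond}
\E[e^{\lambda Z}\mid\G]\le\exp\Big(\lambda^*\bar Z+\frac{1+\eta}{8}\lambda^2V\Big),
\qquad\lambda^*=\lambda+(1+\eta)\lambda^2 .
\end{equation}

\emph{Step 2: doubling.} By Jensen's inequality and the independence of $Z$ and $Z'$, for all real $s$,
\begin{equation}\label{eq:double}
\log\E e^{s\bar Z}\le\log\E e^{s(Z+Z')/2}=s\,\E Z+2\Psi(s/2).
\end{equation}
Take expectations in \eqref{eq:cond} and apply H\"older's inequality with exponents $1+\eta$ and $1+1/\eta$. The first factor is bounded by \eqref{eq:double}. The second is bounded by Lemma \ref{lem:V}, which applies because $(1+1/\eta)(1+\eta)\lambda_0^2/8\le\eta/400$. This gives
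\begin{equation}\label{eq:rec}
\Psi(\lambda)\le\frac{2}{1+\eta}\,\Psi\Big(\frac{(1+\eta)\lambda^*}{2}\Big)+(1+\eta)\lambda^2\Big(\E Z+\frac{\bar v}8\Big).
\end{equation}

\emph{Step 3: solving the recursion.} Let $Q=\sup_{0<|\lambda|\le\lambda_0}\Psi(\lambda)/\lambda^2$, which is finite because $Z$ is bounded. We have $|\lambda^*|\le(1+\eta/9)|\lambda|$, so the argument of $\Psi$ on the right of \eqref{eq:rec} lies in $[-\lambda_0,\lambda_0]$. As $(1+\eta)(1+\eta/9)^2\le1+2\eta$, it follows that
\[
Q\le\Big(\frac12+\eta\Big)Q+(1+\eta)\Big(\E Z+\frac{\bar v}8\Big).
\]
Therefore
\[
2Q\le\frac{1+\eta}{1-2\eta}\Big(4\,\E Z+(1+23\eta)\sigma^2+\frac{12}{\eta}\kappa\Big).
\]
For $\eta\le1/30$ we have $(1+\eta)(1+23\eta)\le(1+30\eta)(1-2\eta)$ and $(1+\eta)/(1-2\eta)\le31/28$. Hence $2Q\le v_\delta$, which is \eqref{eq:mgf}.

Finally, by Markov's inequality, each of $\pm(Z-\E Z)$ exceeds $\lambda v_\delta/2+t/\lambda$ with probability at most $e^{-t}$, for $0<\lambda\le\lambda_0$. For $\lambda=\min\{\lambda_0,\sqrt{2t/v_\delta}\}$, this threshold is at most $\sqrt{2v_\delta t}+t/\lambda_0$.
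\end{proof}

Step 2 is what yields the optimal constant. Conditioning on $\G$ accounts for only half of the variance of a linear statistic. The other half is carried by the average of the two samples, to which the same bound applies at half the scale. Doubling arguments of a similar kind are used to prove Gaussian extremality in information theory \cite{GN}.

\section{Extensions to more general sampling schemes}\label{sec:ext}

Network schemes are stable under a natural subsampling operation.

\begin{proposition}\label{prop:elim}
Let $S$ be drawn from a network scheme, and let $r_1,\dots,r_N\ge0$. Remove from $S$ a subset $T$ of fixed size $h$, chosen with probability proportional to $\prod_{i\in T}r_i$. If the normalizing constant is positive and is the same for all possible $S$, then $S\setminus T$ follows a network scheme.
\end{proposition}

\begin{proof}
Give each old unit arc $i$ a new node of supply $0$ as its head. Two arcs leave this node. One is the new unit arc $i$, with parameter $1/2$. The other has odds $r_i$ and leads to a common new node of supply $-h$. A solution of \eqref{eq:flow} in the new network is a solution in the old one together with a set $T\subset S$ of size $h$. Its weight is the old weight times a constant multiple of $\prod_{i\in T}r_i$. By the hypothesis on the normalizing constant, this is the joint law of the two phases.
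\end{proof}

With $r_i=1$, this covers two-phase sampling in which a network scheme is followed by simple random subsampling. Applied repeatedly with $h=1$, starting from the whole population, it covers Till\'e's elimination procedure \cite{Til}. Indeed, the elimination probabilities of that procedure depend only on the unit and the step, and they sum to one over every sample that can occur. Theorems \ref{thm:first} and \ref{thm:main} therefore hold for all these schemes.

The method does not reach every negatively dependent scheme. Consider the uniform spanning tree of the complete graph on four vertices, a determinantal scheme with $N=6$ and $n=3$. Two independent trees are complementary with positive probability. If the scheme were paired, the six edges could be split into three pairs such that every choice of one edge per pair is a tree. Each of the four triangles would then have to contain a pair. But a pair of edges lies in at most one triangle, so the scheme is not paired. Successive and Pareto sampling are not treated here either. For them, the bounds of section \ref{sec:main} transfer from rejective sampling only up to the additive total variation error considered in \cite{BC}.

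\section{Conclusion}\label{sec:concl}

For all network schemes, the largest Horvitz--Thompson error over a class concentrates around its mean at the scale of the exact design standard deviation, with the Gaussian constant. This extends the principle of \cite{BC} from one variable to arbitrary classes, and from rejective sampling to designs such as Rao--Sampford, pivotal and elimination sampling. Two questions are not settled here. The first is whether $\kappa$ can be replaced by a multiple of $b\,\E Z+b^2$ for every network scheme, as it can for rejective and Rao--Sampford sampling. The second is whether Theorem \ref{thm:first}(iii) and Theorem \ref{thm:main} hold for all strongly Rayleigh schemes. The example of section \ref{sec:ext} shows that this would require a different argument.

\section*{Appendix -- Technical Proofs}

\subsection*{Proof of Lemma \ref{lem:cube}}

Let $(c(\rho),a(\rho))$ attain the maximum at $\rho$. For every sign vector $\tilde\rho$,
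\[
F(\rho)-F(\tilde\rho)\le\sum_{k:\,\rho_k\ne\tilde\rho_k}2|a_k(\rho)| .
\]
For independent variables, a bound of this form with weights $\gamma_k(\rho)$ such that $\sum_k\gamma_k(\rho)^2\le v$ implies $\log\E e^{\lambda(F-\E F)}\le\lambda^2v/2$ for all real $\lambda$. This is a consequence of Marton's transportation inequality \cite[Theorem 8.6]{BLM}. Taking $v=4L^2$ proves (i).

For (ii), let $\lambda\neq0$. Let $\E_\lambda$ denote expectation under the density $e^{\lambda F}/\E e^{\lambda F}$, and let $H$ be the relative entropy of this law with respect to the uniform one. Let $\rho^{(k)}$ be $\rho$ with its $k$-th sign reversed, and put $\Delta_k=F(\rho)-F(\rho^{(k)})$. The logarithmic Sobolev inequality on the cube \cite[Theorem 5.1]{BLM} states that
\[
\operatorname{Ent}(g^2)\le\frac12\sum_k\E\big(g(\rho)-g(\rho^{(k)})\big)^2 .
\]
Apply it to $g=e^{\lambda F/2}$, and use $(e^{s/2}-e^{t/2})^2\le(s-t)^2(e^s+e^t)/8$. This gives
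\begin{equation}\label{eq:lsi}
H\le\frac{\lambda^2}{8}\,\E_\lambda\sum_k\Delta_k^2 .
\end{equation}

Write $a=a(\rho)$ and $G=\max_{(c,a')\in\mathcal K}\langle a',\rho\rangle$. We have $2a_k\rho_k-\Delta_k\ge0$, $|\Delta_k|\le2$ and $|a_k|\le1$. Hence $\Delta_k^2-4a_k^2\le4(2a_k\rho_k-\Delta_k)$, and so
\[
\sum_k\Delta_k^2\le4L^2+8G-4\sum_k\Delta_k .
\]
By the symmetry $\rho\leftrightarrow\rho^{(k)}$ and the inequality $|e^s-e^t|\le|s-t|(e^s+e^t)/2$,
\[
\big|\E[\Delta_ke^{\lambda F}]\big|=\frac12\Big|\E\big[\Delta_k\big(e^{\lambda F(\rho)}-e^{\lambda F(\rho^{(k)})}\big)\big]\Big|
\le\frac{|\lambda|}2\,\E[\Delta_k^2e^{\lambda F}].
\]
Thus $(1-2|\lambda|)\,\E_\lambda\sum_k\Delta_k^2\le4L^2+8\,\E_\lambda G$. The variational formula for entropy, together with (i) applied to $G$, gives
\[
|\lambda|\,\E_\lambda G\le H+\log\E e^{|\lambda|G}\le H+|\lambda|r+2\lambda^2L^2 .
\]
Inserting the last two bounds in \eqref{eq:lsi}, we get
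\[
(1-3|\lambda|)\,H\le\frac{\lambda^2}2\big((1+4|\lambda|)L^2+2r\big).
\]
The function $\lambda^{-1}\log\E e^{\lambda F}$ has derivative $H/\lambda^2$ and tends to $\E F$ at $0$. Since $r\geq0$, the bound on $H/\lambda^2$ increases with $|\lambda|$. Integrating from $0$ to $\lambda$ proves (ii). \qed

\subsection*{Proof of Lemma \ref{lem:V}}

We start with a single vector. The use of monotonicity in the imaginary direction to bound cumulants by the variance follows an idea of Michelen and Sahasrabudhe \cite{MS}. The coefficient estimate is the classical one for typically real functions \cite{Rog}.

\begin{lemma}\label{lem:one}
For a paired scheme, if $\max_i|y_i|\le1$ and $0\le s\le1/10$, then
\[
\log\E e^{sV(y)}\le2s(1+20s)\,\sigma^2(y).
\]
\end{lemma}

\begin{proof}
Put $d_k=y_{i_k}-y_{j_k}\in[-2,2]$. For $z=\alpha+\mathrm i\beta$, the representation \eqref{eq:pair} gives
\[
\big|\E e^{z\langle y,\epsilon\rangle}\big|^2
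=\E e^{z\langle y,\epsilon\rangle+\bar z\langle y,\epsilon'\rangle}
=\E\Big[e^{\alpha\langle y,\epsilon+\epsilon'\rangle}\prod_k\cos(\beta d_k)\Big].
\]
For $|\beta|<\pi/4$, this is positive and nonincreasing in $|\beta|$. Hence $\phi(z)=\log\E e^{z\langle y,\epsilon\rangle}$ is holomorphic in that strip, and $\operatorname{Im}\phi'(z)=-\partial_\beta\operatorname{Re}\phi(z)\ge0$ for $0\le\beta<\pi/4$.

Write $\phi'(z)=\sum_{l\ge0}c_lz^l$. The coefficients are real and $c_1=\sigma^2(y)$. For $0<R<\pi/4$ and $l\ge1$,
\[
c_lR^l=\frac2\pi\int_0^\pi\operatorname{Im}\phi'(Re^{\mathrm i\theta})\sin(l\theta)\,d\theta .
\]
Since $|\sin l\theta|\le l\sin\theta$ on $[0,\pi]$, it follows that $|c_l|\le l\,(4/\pi)^{l-1}c_1$. Therefore, for $0\le\lambda\le1/2$,
\[
\log\E\prod_k\cosh(\lambda d_k)=\phi(\lambda)+\phi(-\lambda)
\le c_1\lambda^2\Big(1+2\sum_{l\ge1}(4\lambda/\pi)^{2l}\Big)\le c_1\lambda^2(1+6\lambda^2).
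\]
As $\log\cosh t\ge t^2/2-t^4/12$, the product is at least $e^{sV(y)}$ with $s=\frac{\lambda^2}2(1-\frac23\lambda^2)$. This $s$ takes every value in $[0,1/10]$. Moreover $\lambda^2\le12s/5$, so that $\lambda^2(1+6\lambda^2)\le2s(1+8\lambda^2)\le2s(1+20s)$.
\end{proof}

The next lemma handles suprema of nonnegative sums.

\begin{lemma}\label{lem:pos}
Consider a paired scheme and a nonempty set $\mathcal U\subset[0,4]^N$. Let $W=\sup_{u\in\mathcal U}\sum_{i\in D}u_i$. Then $\log\E e^{sW}\le8s\,\E W$ for $0\le s\le1/64$.
\end{lemma}

\begin{proof}
We may take $\mathcal U$ closed. Let $\zeta$ be either $\epsilon$ or $\mathbf 1-\epsilon$, and let $T=\sup_u\langle u,\zeta\rangle$. We first show that
\begin{equation}\label{eq:pos}
\log\E e^{sT}\le2s\,\E T\qquad(0\le s\le1/16).
\end{equation}
Given $\G$, Lemma \ref{lem:cube}(i) applies to $T$ with
\[
L^2=\frac14\sup_u\sum_k(u_{i_k}-u_{j_k})^2\le\sup_u\sum_{i\in D}u_i\le T+T'.
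\]
Since $L^2$ is $\G$-measurable, $L^2\le2\bar T$, where $\bar T=\E[(T+T')/2\mid\G]$. Hence $\E[e^{sT}\mid\G]\le e^{s(1+4s)\bar T}$. Put $f(s)=s^{-1}\log\E e^{sT}$. As in \eqref{eq:double}, we obtain
\[
f(s)\le(1+4s)\,f(s_1),\qquad s_1=s(1+4s)/2\le5s/8 .
\]
Iterating, and using $f(0+)=\E T$, gives $f(s)\le e^{32s/3}\,\E T\le2\,\E T$. This proves \eqref{eq:pos}.

Now let $W^+=\sup_u\sum_i\epsilon_i(1-\epsilon_i')u_i$ and $0\le s\le1/32$. Applying \eqref{eq:pos} conditionally on $\epsilon'$ gives $\E e^{sW^+}\le\E e^{2s\E[W^+\mid\epsilon']}$. Next,
\[
\E[W^+\mid\epsilon']=\sup_{u(\cdot)}\sum_i(1-\epsilon_i')\,\E[\epsilon_iu_i(\epsilon)],
\]
where the supremum runs over all maps from samples to $\mathcal U$. The coefficients lie in $[0,4]$, so \eqref{eq:pos} applies again, with $\zeta=\mathbf 1-\epsilon'$. Thus $\log\E e^{sW^+}\le4s\,\E W^+$.

Finally, $W^+\le W\le W^++W^-$, where $W^-$ is obtained from $W^+$ by exchanging the two samples. By the Cauchy--Schwarz inequality, $\log\E e^{sW}\le\log\E e^{2sW^+}\le8s\,\E W$ for $s\le1/64$.
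\end{proof}

We can now prove Lemma \ref{lem:V}. Fix $\Y_0$ and $y\mapsto\tilde y$ as in \eqref{eq:kappa}, and put
\[
V_0=\max_{y\in\Y_0}V(y),\qquad W=\sup_{y\in\Y}\sum_{i\in D}(y_i-\tilde y_i)^2 .
\]
The function $V(\cdot)^{1/2}$ is a seminorm and $V(y-\tilde y)\le2W$. Hence
\[
V\le(1+\eta)V_0+2(1+1/\eta)W\le(1+\eta)V_0+3W/\eta,
\]
and by the Cauchy--Schwarz inequality,
\[
\log\E e^{uV}\le\tfrac12\log\E e^{2(1+\eta)uV_0}+\tfrac12\log\E e^{6uW/\eta}.
\]
Since $6u/\eta\le1/64$, Lemma \ref{lem:pos} bounds the second term by $24u\,\E W/\eta$. Since $2(1+\eta)u\le\eta$, Jensen's inequality and Lemma \ref{lem:one} bound the first by
\[
\frac{(1+\eta)u}{\eta}\log\E e^{\eta V_0}\le\frac{(1+\eta)u}{\eta}\Big(\log\#\Y_0+2\eta(1+20\eta)\sigma^2\Big).
\]
We conclude by using $(1+\eta)(1+20\eta)\le1+23\eta$ and taking the infimum in \eqref{eq:kappa}. \qed

\subsection*{Proof of Proposition \ref{prop:kappa}}

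Put $w_i=\pi_i(1-\pi_i)$ and $\chi_i=\mathbb I\{i\in D\}$, so that $\E\chi_i=2w_i$. For a bounded set $\mathcal U\subset\mathbb R^N$, let $\Rad(\mathcal U)=\E\sup_{u\in\mathcal U}|\sum_{i\in D}\varsigma_iu_i|$.

\begin{lemma}\label{lem:sym}
For a paired scheme and any fixed $g\in[-1,1]^N$,
\[
\E\sup_{u\in\mathcal U}\Big|\sum_i(\epsilon_i-\pi_i)g_iu_i\Big|\le2\Rad(\mathcal U),\qquad
\E\sup_{u\in\mathcal U}\Big|\sum_i(\chi_i-2w_i)u_i\Big|\le4\Rad(\mathcal U).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:first}(i), the first expectation is at most
\[
\E\sup_u\Big|\sum_k\rho_kg_{i_k}u_{i_k}\Big|+\E\sup_u\Big|\sum_k\rho_kg_{j_k}u_{j_k}\Big|.
\]
Given $\G$, each term is a Rademacher average over $D$ with multipliers in $[-1,1]$, some of them zero. Such an average is convex in the multipliers and takes the same value at all vertices of the cube. Each term is therefore at most $\Rad(\mathcal U)$. For the second bound, write
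\[
\chi_i-2w_i=(\epsilon_i-\pi_i)(1-2\epsilon_i')+(\epsilon_i'-\pi_i)(1-2\pi_i).
\]
Apply the first bound to each of the two terms, conditionally on $\epsilon'$ for the first one.
\end{proof}

Taking $g=\mathbf 1$ gives $\E Z\le2\Rad$. To bound $\kappa$, assume $b=1$. If $\Rad=0$, then $y_i=0$ for all $y\in\Y$ whenever $w_i>0$, and $\kappa=0$. So assume $\Rad>0$, and let
\[
U(D)=\sup_{y,z\in\Y}\Big|\sum_i(\chi_i-2w_i)(y_i-z_i)^2\Big|.
\]
The contraction principle \cite[Theorem 4.12]{LT} states that applying a $1$-Lipschitz function vanishing at $0$ to each coordinate multiplies a Rademacher average of this form by at most $2$. The square is $4$-Lipschitz on $[-2,2]$, and $\Rad(\Y-\Y)\le2\Rad$. Lemma \ref{lem:sym} therefore gives $\E U(D)\le64\Rad$. By Markov's inequality, there is a realization $D_0$ of $D$ such that
\[
U(D_0)\le192\Rad\qquad\text{and}\qquad\E\sup_{y\in\Y}\Big|\sum_{i\in D_0}\varsigma_iy_i\Big|\le3\Rad .
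\]

We use Talagrand's Sudakov minoration for signs \cite[Theorem 6.4.1]{Tal21}. There is a universal constant $K$ such that, if $M$ vectors $t_l$ have coordinates in $[-1,1]$ and mutual Euclidean distances at least $a$, then
\[
\E\max_{l\le M}\langle t_l,\varsigma\rangle\ge K^{-1}\min\big\{a\sqrt{\log M},\,a^2\big\}.
\]
Take $a^2=4K\Rad$. Let $\Y_0$ be a maximal subset of $\Y$ whose restrictions to $D_0$ are at mutual distances at least $a$. Since $a^2/K>3\Rad$, the minoration forces $a\sqrt{\log\#\Y_0}\le3K\Rad$, that is, $\log\#\Y_0\le9K\Rad/4$. By maximality, each $y\in\Y$ has some $\tilde y\in\Y_0$ with $\sum_{i\in D_0}(y_i-\tilde y_i)^2\le a^2$. Then
\[
\sup_{y\in\Y}\sum_{i\in D}(y_i-\tilde y_i)^2\le a^2+U(D_0)+U(D).
\]
The right side has expectation at most $(4K+256)\Rad$, so $\kappa\le C\Rad$. \qed

\subsection*{Proof of Corollary \ref{cor:rej}}

We may assume $\sum_iw_i>0$, since otherwise $Z=0$. Replace each $y\in\Y$ by $y-\theta(y)\mathbf 1$, where $\theta(y)=\sum_iw_iy_i/\sum_iw_i$. The sample size is fixed, so $Z$ and $\sigma$ do not change. The new vectors satisfy
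\[
\sum_iw_iy_i=0,\qquad|y_i|\le2b,\qquad|y_i-y_j|\le2b,
\]
where $b$ keeps its original value. We show that the Rademacher average of the new class satisfies
\begin{equation}\label{eq:RZ}
\Rad\le8\,\E Z+64b .
\end{equation}
The corollary then follows from Theorem \ref{thm:main} and Proposition \ref{prop:kappa}, because $b\sqrt t\le bt$ for $t\ge1$.

Given $D$, with $\#D=2m$, let $\tau$ be uniform among the sign vectors on $D$ with zero sum, extended by $0$ outside $D$. Under rejective sampling, $\epsilon-\epsilon'$ has the law of $\tau$ given $\epsilon+\epsilon'$.

Under Rao--Sampford sampling, the probability that the sample is $s$ and the first draw is $i\in s$ is proportional to $(1-\pi_i)\prod_{k\in s}\pi_k/(1-\pi_k)$. Condition on $\epsilon+\epsilon'$ and on the first draws $i,i'$ of the two samples. Then $\epsilon-\epsilon'$ has the law of $\tau$ conditioned on $\tau_i=1$ (if $i\in D$) and on $\tau_{i'}=-1$ (if $i'\in D$). Each condition can be enforced by exchanging a wrong sign with a uniformly chosen opposite one. An exchange changes $\langle y,\tau\rangle$ by at most $4b$. For both schemes, therefore,
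\begin{equation}\label{eq:tau}
\E\sup_y|\langle y,\tau\rangle|\le2\,\E Z+8b .
\end{equation}

Suppose that $m\ge1$, and let $\bar\varsigma$ be the mean of the signs $\varsigma_i$ over $D$. Let $l\ge m$ be the number of signs equal to the majority sign, with ties broken by a fair coin. Construct $\tau$ from $\varsigma$ by reversing $l-m$ of those signs, chosen uniformly. By exchangeability, $\tau$ has the required law. A direct computation gives
\[
\varsigma_i-\bar\varsigma=\frac lm\,\E[\tau_i\mid\varsigma,D]\qquad(i\in D).
\]
Since $l/m\le2$, Jensen's inequality and \eqref{eq:tau} yield
\[
\E\sup_y\Big|\sum_{i\in D}(\varsigma_i-\bar\varsigma)y_i\Big|\le4\,\E Z+16b .
\]

It remains to bound $\E[|\bar\varsigma|\,T]$, where $T=\sup_y|\sum_{i\in D}y_i|$, which is zero if $m=0$. Because $\sum_iw_iy_i=0$, Lemma \ref{lem:sym} gives $\E T\le4\Rad$. Also $T\le4mb$ and $\E[|\bar\varsigma|\mid D]\le(2m)^{-1/2}$. Treating the cases $2m\ge64$ and $2m<64$ separately, we get $T/\sqrt{2m}\le T/8+16b$. Altogether,
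\[
\Rad\le4\,\E Z+16b+\Rad/2+16b,
\]
which is \eqref{eq:RZ}. \qed

\end{document}
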